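\documentclass{article}
\usepackage[british]{babel}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\AAA}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
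\newcommand{\etab}{\overline{\eta}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Frac}{Frac}

\title{Finite Determinacy of Vanishing Cycles in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the vanishing cycles of an \'etale sheaf at an isolated characteristic point of a function depend only on a finite jet of the function. This holds on every smooth variety of positive characteristic and includes the Galois action. The order of the jet is bounded in terms of the characteristic cycle: for a transverse test function at a point of multiplicity $\mu$, the $2\mu$-jet suffices. This proves a conjecture of Zhou, who treated the generic case on surfaces. We deduce that, in large characteristic, the microlocal stalks of character sheaves on a reductive Lie algebra are tame and depend only on $2$-jets.
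\end{abstract}

\section{Introduction}
In \cite{Bei16,Sai17}, Beilinson and Saito attached a singular support and a characteristic cycle to an \'etale sheaf on a smooth variety in positive characteristic. These invariants have since been used to carry microlocal theorems over from the complex numbers, among them Zhou's characterisation of character sheaves on reductive Lie algebras (\cite{Zho24}; see also \cite{Psa22} for groups).

Over $\mathbf{C}$ the theory has a further layer. The vanishing cycles of a perverse sheaf along a function whose differential meets the singular support transversely form its \emph{microlocal stalk}, and the dimension of this space does not depend on the function. In positive characteristic only the \emph{total} dimension, that is, the dimension plus the Swan conductor, is independent of the function. The Galois action, and even the dimension, vary with the higher terms of the Taylor series. A theory of microlocal stalks must therefore first decide how many terms matter. Zhou did this generically on surfaces:

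\begin{theorem}[\cite{Zho23}]\label{thm_zhou}
Let $X$ be a smooth surface over an algebraically closed field of characteristic $p>2$, and $\CF$ a sheaf on $X$ with finite coefficients. After removing finitely many points from $X$, the sheaf $\CF$ has finite depth at a general point of each component of its singular support.
\end{theorem}

Here depth at most $N$ at a covector over $x$ means that the vanishing cycles form a local system in every family of transverse test functions at that covector which agree modulo $\fm_x^N$. Zhou conjectured that the depth is generically finite in higher dimensions as well.

Our main result is a stronger form of this conjecture. It applies to every isolated characteristic point, in every dimension and every positive characteristic.

\begin{theorem}[Theorem \ref{thm_det}]\label{thm_main}
Let $X$ be a smooth variety over a perfect field $k$ of characteristic $p>0$, let $\CF$ be a perverse sheaf on $X$, and let $x\in X(k)$ be an isolated characteristic point of a function $f$ with $f(x)=0$. Let $\mu$ be the total dimension of the space $\Phi_f(\CF)$ of vanishing cycles at $x$, and let $e$ be the \L ojasiewicz exponent of Definition \ref{def_e}. If
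\[ g\equiv f \mod \fm_x^{(e+1)\mu+1}, \]
then $x$ is an isolated characteristic point of $g$, and $\Phi_g(\CF)\cong\Phi_f(\CF)$ as representations of the absolute Galois group of $k((s))$.
\end{theorem}

One always has $e\leq\mu$, and $e=1$ for a transverse test function. So the $\mu(\mu+1)$-jet suffices in general, and the $2\mu$-jet suffices in the transverse case. The latter bound is optimal up to a factor of about $2$ (Remark \ref{rmk_sharp}). Both $e$ and $\mu$ are read off from the characteristic cycle and $df$. The coefficients may be finite or $\ell$-adic. Over a finite field, the conclusion includes the action of Frobenius.

For the constant sheaf, determinacy is classical: $f$ and $g$ then differ by a change of coordinates (\cite{Tou68}; see \cite{BGM12} for positive characteristic). Berkovich's continuity theorem \cite{Ber96} is a related statement for constant coefficients. The case of a coordinate on a curve is contained in Deligne's theory of close local fields \cite{Del84}. For general sheaves, Saito \cite{Sai17} controls the total dimension in families and Takeuchi \cite{Tak20} controls the local epsilon factor. The recent microlocalisation of \cite{Sai26,SXY26} approaches the singular support and the characteristic cycle through $\mu\mathcal{H}om$, and is not used here.

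We sketch the proof. A wildly ramified sheaf is not preserved by changes of coordinates, so the classical argument is unavailable. Following Laumon, we replace $\Phi_f(\CF)$ by the nearby cycles at $z=0$ of $\CF\otimes\CL(f/z)$, where $\CL$ is the Artin--Schreier sheaf. Replacing $f$ by $f+h$ twists this sheaf by $\CL(h/z)$, which is trivial where $|h|<|z|$. The task is thus to show that all the nearby cycles come from a ball $|y|^N<|z|$ about $x$. By Fourier inversion, this amounts to their invariance under certain small perturbations of $f$. These perturbations give a local system $\CK$ of rank $\mu$, ramified along $z=0$. The key point is that its logarithmic slopes are \emph{strictly} less than $1$. The Hasse--Arf theorem for imperfect residue fields then bounds them by $1-1/\mu$, and this is the source of the estimate. Slopes only control a general perturbation of $f$. We pass to $f$ itself by a maximum principle modelled on Dwork's transfer theorem for $p$-adic differential equations (see \cite{Ked10}).

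We give two consequences.

\begin{theorem}[Theorems \ref{thm_depth}, \ref{thm_char}]\label{thm_cons}
Let $k$ be algebraically closed of characteristic $p>0$.\\
1) A perverse sheaf with finite coefficients on a smooth $k$-variety has depth at most $2\mu+1$ at every smooth point of its singular support, $\mu$ being the multiplicity of the characteristic cycle at that point.\\
2) Let $\CF$ be a character sheaf on the Lie algebra of a connected reductive group, with $p$ large in terms of the root datum. For every transverse test function $f$, the representation $\Phi_f(\CF)$ is tame and depends only on the $2$-jet of $f$.
\end{theorem}

In \S\ref{sec_points} we study isolated characteristic points, and in \S\ref{sec_prelim} we collect the results needed from the literature. The local system $\CK$ is the subject of \S\ref{sec_unfold}. Theorem \ref{thm_main} is proved in \S\ref{sec_det}, and Theorem \ref{thm_cons} in \S\ref{sec_cons}.

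\subsection*{Conventions}
The field $k$ is perfect of characteristic $p>0$, and $\ell\neq p$ is a prime. The coefficient field $\Lambda$ is either finite of characteristic $\ell$ or a finite extension of $\QQ_\ell$. We assume that it contains a primitive $p$-th root of unity, and fix a non-trivial character $\psi:\mathbf{F}_p\to\Lambda^\times$. Sheaves are bounded constructible complexes, functors are derived, and pullbacks along projections are not written. We abbreviate ``universally locally acyclic'' to ULA.

Our statements are \'etale local. So $X$ is smooth and affine of dimension $n$, and $y_1,\dots,y_n$ are \'etale coordinates generating the ideal $\fm$ of a point $x\in X(k)$. We write $k\{t_1,\dots,t_j\}$ for the henselisation of the polynomial ring at the origin, and $Y_{(y)}$ for the strict henselisation of a scheme $Y$ at a geometric point $y$. The Artin--Schreier sheaf of a function $\varphi$ is $\CL(\varphi)$. The sheaf $\CL(\varphi/z)$ is extended by zero across $z=0$.

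The nearby cycles over a trait are denoted by $\Psi$. For $f\in\fm$, viewed as a map to $\AAA^1=\Spec k[s]$, we write $\Phi_f(\CF)$ for the stalk at $x$ of the vanishing cycles, shifted by $[-1]$. With this shift the vanishing cycle functor is perverse t-exact (\cite[\S4]{Ill94}).

We use the following facts from \cite{Bei16} and \cite[5.9, 5.14]{Sai17}. The singular support $SS(\CF)\subseteq T^*X$ has pure dimension $n$, and a map transversal to it is ULA for $\CF$. If $\CF$ is perverse, the characteristic cycle $CC(\CF)$ is effective with support $SS(\CF)$. If moreover $df$ meets $SS(\CF)$ only over $x$, then $\Phi_f(\CF)$ lies in degree $0$, and its total dimension is the intersection number $(CC(\CF),df)_x$. An $\ell$-adic perverse sheaf has an integral model whose reduction $\overline{\CF}$ is perverse, and $SS$ and $CC$ are the same for $\CF$ and $\overline{\CF}$ (\cite[\S5]{UYZ20}, \cite{Bar23}).

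\section{Isolated characteristic points}\label{sec_points}
In this section $k$ is algebraically closed. Over a perfect field, the invariants below are defined after extension of scalars. We fix a perverse sheaf $\CF$ and a function $f\in\fm$, and put $C=SS(\CF)$ and $\omega=df(x)$.

We call $x$ an \underline{isolated characteristic point} of $f$ if $\omega$ is an isolated point of the intersection of $C$ with the graph of $df$. Let $\xi_i$ be the fibre coordinates on $T^*X$ dual to the $y_i$. The condition says that $\omega\in C$ and that the ideal
\[ \fa_f=(\xi_1-\partial_1f,\dots,\xi_n-\partial_nf)\subseteq\CO_{C,\omega} \]
is primary to the maximal ideal. We assume this from now on. We call $f$ a \underline{transverse test function} if $C$ is smooth at $\omega$ and $\fa_f$ is the maximal ideal. An \underline{arc} is a local $k$-homomorphism $\gamma:\CO_{C,\omega}\to k[[\tau]]$, and $\ord_\gamma$ denotes the order of vanishing along it.

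\begin{definition}\label{def_e}
We put $\mu=(CC(\CF),df)_x\geq1$. The \underline{\L ojasiewicz exponent} $e$ is the least positive integer such that $\ord_\gamma\fa_f\leq e\cdot\ord_\gamma\fm$ for every arc $\gamma$.
\end{definition}

For a transverse test function, $e=1$ and $\mu$ is the multiplicity in $CC(\CF)$ of the component through $\omega$.

\begin{lemma}\label{lem_e}
1) The exponent $e$ exists, and $e\leq\mu$.\\
2) If $g\equiv f$ modulo $\fm^{e+2}$, then $x$ is an isolated characteristic point of $g$, with the same $e$ and $\mu$.\\
3) Let $T$ be a smooth variety and $t_0\in T(k)$, with ideal $\fm_{t_0}$. Let $h$ be a function near $(x,t_0)\in X\times T$ lying in $\fm^{e+1}(\fm+\fm_{t_0})$. Then, near $(x,t_0)$, the locus where $d_X(f+h)\in C$ is contained in $\{x\}\times T$.
\end{lemma}

\begin{proof}
1) The intersection number of a component of $C$ with $df$ is the Samuel multiplicity of $\fa_f$ on that component. Let $B$ be the quotient of $\widehat{\CO}_{C,\omega}$ by a minimal prime. The generators of $\fa_f$ make $B$ a finite extension of $B_0=k[[t_1,\dots,t_n]]$. Its degree is at most $\mu$, because $CC(\CF)$ is effective with support $C$. For $y\in\fm$, the ring $B_0[y]\subseteq B$ is local and $y$ lies in its maximal ideal. So the minimal polynomial of $y$ over the normal ring $B_0$ has its non-leading coefficients in $(t_1,\dots,t_n)$. Hence $y^\mu\in\fa_fB$. Every arc factors through some $B$, which gives the assertion.

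2) The generators of $\fa_f$ and $\fa_g$ differ by elements of $\fm^{e+1}$. So the two ideals have the same order along every arc, and therefore the same integral closure. They then have the same radical, and the same Samuel multiplicity on each component of $C$.

3) Otherwise the locus contains a formal curve $(y(\tau),t(\tau))$ through $(x,t_0)$ with $y(\tau)$ non-constant. The covector $d_X(f+h)$ along this curve is an arc $\gamma$. Its difference with $df$ is $d_Xh$, whose coefficients lie in $\fm^e(\fm+\fm_{t_0})$. So $\ord_\gamma\fa_f>e\cdot\ord_\gamma\fm$, a contradiction.
\end{proof}

\section{Preliminary results}\label{sec_prelim}
Here we state the three tools used in the proof. None of the results of this section is new.

\subsection{Nearby cycles over a general base}
Let $\pi:Y\to S$ be a morphism of finite type between noetherian $k$-schemes, and $\CG$ a sheaf on $Y$ with finite coefficients. For a geometric point $y$ of $Y$, let $K_y$ be the direct image of $\CG$ under $Y_{(y)}\to S_{(\pi(y))}$.

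\begin{proposition}[{\cite[6.1]{Org06}, \cite[2.8]{Sai17}}]\label{prop_org}
Assume that $\pi$ is ULA for $\CG$ outside a closed subset $Z$ which is quasi-finite over $S$.\\
1) $K_y$ is constructible, and its formation commutes with every base change $S'\to S$.\\
2) Let $t$ be a geometric point of $S_{(\pi(y))}$ and $t'$ a generisation of $t$. The natural maps form a distinguished triangle
\[ (K_y)_t\to(K_y)_{t'}\to\bigoplus_{y'}\Cone\big(\CG_{y'}\to(K_{y'})_{t'}\big)\to, \]
where $y'$ runs through the points of $Z\times_YY_{(y)}$ over $t$.
\end{proposition}

\subsection{The local Fourier transform}
We use the following theorem (\cite[2.4.4]{KL85}, \cite[1.3.1.2]{Lau87}): the sheaf $\CL(s/z)$ on $\Spec k[s,z]$ is ULA over the $z$-line.

\begin{lemma}\label{lem_ula}
Let $\Lambda$ be finite, $P$ a smooth variety, and $\varphi$ a function on an open subset $W\subseteq X\times P$. If $d_X\varphi$ does not meet $SS(\CF)$, then $\CF\otimes\CL(\varphi/z)$ on $W\times\AAA^1$ is ULA over $P\times\AAA^1$.
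\end{lemma}

\begin{proof}
The map $(\varphi,pr_P):W\to\AAA^1\times P$ is transversal to $SS(\CF)\times T^*_PP$, hence ULA for $\CF$. So is its product with the $z$-line. The sheaf $\CL(s/z)$ on the target is ULA over $P\times\AAA^1$. The assertion follows from the transitivity of local acyclicity (\cite[Th.\ finitude, Appendice, 2.7]{SGA}).
\end{proof}

Let $V$ be a Galois representation of $k((s))$, and $j_!V$ the corresponding sheaf on $\Spec k\{s\}$, extended by zero. Laumon's local Fourier transform is
\[ F^{(0,\infty)}(V)=\Psi\big(j_!V[1]\otimes\CL(s/z)\big)_{s=0}, \]
with nearby cycles taken at $z=0$. By \cite[2.4.2, 2.4.3]{Lau87}, it lies in degree $0$ and defines an exact, fully faithful functor to Galois representations of $k((z))$. The dimension of $F^{(0,\infty)}(V)$ is the total dimension of $V$, and its Swan conductor is that of $V$.\footnote{Laumon writes with $\ell$-adic coefficients. The proof uses the Gabber--Katz extension, Fourier inversion and the Grothendieck--Ogg--Shafarevich formula, and applies equally to finite coefficient fields.}

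\begin{definition}
We put $M_f(\CF)=\Psi(\CF\otimes\CL(f/z))_x$, with nearby cycles taken at $z=0$.
\end{definition}

\begin{proposition}[cf.\ \cite{Lau87,Ill17}]\label{prop_M}
If $\CF$ is perverse and $x$ is an isolated characteristic point of $f$, then $M_f(\CF)\cong F^{(0,\infty)}(\Phi_f(\CF))$. In particular $M_f(\CF)$ lies in degree $0$ and has dimension $\mu$.
\end{proposition}

\begin{proof}
We argue with finite coefficient rings; the $\ell$-adic case follows by passing to the limit. Let $K$ be the direct image of $\CF$ under $X_{(x)}\to\AAA^1_{(0)}$. By Proposition \ref{prop_org}.1, the direct image of $\CF$ under $(X\times\AAA^1)_{(x,0)}\to\AAA^2_{(0,0)}$ is the pullback of $K$. Since $\CL(s/z)$ is lisse where $z\neq0$, the projection formula gives $M_f(\CF)=\Psi(K\otimes\CL(s/z))_{s=0}$. There is a distinguished triangle $\CF_x\to K\to j_!\Phi_f(\CF)[1]\to$ whose first term is geometrically constant. That term contributes nothing, because $\CL(s/z)$ is ULA over the $z$-line. All these maps are Galois equivariant.
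\end{proof}

\subsection{Logarithmic ramification}\label{sec_AS}
Let $k$ be algebraically closed, $\kappa$ a separable closure of $k(b_1,\dots,b_m)$, and $E=\Frac\kappa\{z\}$. Abbes and Saito \cite{AS} define a decreasing logarithmic ramification filtration $(G_E^r)_{r\in\QQ_{>0}}$ on the Galois group of $E$. Its terms lie in the wild inertia group and topologically generate it.

Let $V$ be a Galois representation of $E$ over a finite field $\Lambda$. It has a slope decomposition $V=\bigoplus_{r\geq0}V^{(r)}$ into subrepresentations, with $r$ rational. The summand $V^{(0)}$ is the tame part. For $r>0$, the group $G_E^r$ acts trivially if and only if all the slopes of $V$ are less than $r$.

Let $D_r$ be the closed polydisc $|\zeta_0|,\dots,|\zeta_m|\leq|z|^r$ over the completion of an algebraic closure $\overline{E}$. Taylor expansion defines a homomorphism
\[ E\to\CO(D_r),\qquad z\mapsto z(1+\zeta_0),\quad b_i\mapsto b_i+\zeta_i. \]

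\begin{theorem}\label{thm_AS}
1) (\cite{AS}, \cite[\S1]{Sai09}; see also \cite{Xia10}.) The group $G_E^r$ acts trivially on $V$ if and only if the pullback of $V$ to $\Spec\CO(D_r)$ along this homomorphism is constant.\\
2) (Hasse--Arf theorem, \cite{Xia10}.) The Swan conductor $\sum_r r\dim V^{(r)}$ is an integer.
\end{theorem}

Part 2) is proved in \cite{Xia10} for representations of finite quotients in characteristic zero. It implies the version above. Indeed, every modular representation of a finite group is the reduction of a virtual representation in characteristic zero, and reduction preserves the dimension of the invariants under $p$-subgroups.

\section{The unfolding and its slopes}\label{sec_unfold}
Throughout this section $k$ is algebraically closed, $\Lambda$ is finite, and $\CF,f,e,\mu$ are as in \S\ref{sec_points}. We construct the local system $\CK$ and show that it is constant on a large polydisc.

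Put $d=e+1$, and let $A=(A_1,\dots,A_m)$ be the monomials of degree $d$ in $y_1,\dots,y_n$. Set
\[ S=\Spec k[z,b_1,\dots,b_m],\qquad f_b=f+b\cdot A,\qquad \CG=\CF\otimes\CL(f_b/z)\ \text{ on }X\times S. \]
The projection $\pi:X\times S\to S$ is ULA for $\CG$ over $z\neq0$, where the twist is lisse. By Lemmas \ref{lem_e}.3 and \ref{lem_ula}, in a neighbourhood of $(x,0)$ it is ULA outside $Z=\{x\}\times\{z=0\}$. So Proposition \ref{prop_org} applies.

Let $\tilde S=S_{(0)}=\Spec R$, where $R=k\{z,b\}$, and put $\CK=K_{(x,0)}$. Let $\etab=\Spec\kappa$ be a geometric generic point of the divisor $z=0$ in $\tilde S$. Then $S_{(\etab)}=\Spec\kappa\{z\}$, with the notation of \S\ref{sec_AS}.

\begin{lemma}\label{lem_K}
1) The sheaf $\CK$ vanishes on $z=0$. On $z\neq0$ it is a local system of rank $\mu$ in degree $0$.\\
2) The natural map from $\CK|_{S_{(\etab)}}$ to $K_{(x,\etab)}$ is an isomorphism.
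\end{lemma}

\begin{proof}
1) The vanishing follows by base change, since $\CG$ is zero on $z=0$. The set $Z$ has no points over $z\neq0$, so Proposition \ref{prop_org}.2 shows that $\CK$ is locally constant there. By base change to $b=0$, its stalk is $M_f(\CF)$. Now use Proposition \ref{prop_M}.

2) Apply Proposition \ref{prop_org}.2 with $t=\etab$. The only point $y'$ is $(x,\etab)$, and both $\CK_{\etab}$ and $\CG_{y'}$ are zero.
\end{proof}

The next lemma translates between $\CK$ and nearby cycles. Let $O$ be a strictly henselian discrete valuation ring containing $k$, and $T$ an affine space over $O$, with special fibre $T_0$. Let $T^h$ be the henselisation of $T$ along $T_0$, and $T^h_\circ$ its geometric generic fibre over $O$. Consider a $k$-morphism $\theta$ from a neighbourhood of $T_0$ to $S$ such that $\theta^{-1}(z=0)=T_0$ as sets, and such that $T_0\to S$ factors through a geometric point $t\in\{0,\etab\}$. By the henselian property, $\theta$ lifts to $T^h\to S_{(t)}\to\tilde S$.

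\begin{lemma}\label{lem_compare}
The local system $\theta^*\CK$ is constant on $T^h_\circ$ if and only if $\Psi(\theta^*\CG)|_{\{x\}\times T_0}$ is a constant sheaf of rank $\mu$ in degree $0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem_K}.2, adjunction gives a map $\pi^*\CK\to\CG$ on $(X\times S)_{(x,t)}$. The henselisation of $X\times T$ along $\{x\}\times T_0$ maps to this scheme. Pulling back and taking nearby cycles, we get
\[ \Psi(\theta^*\CK)\to\Psi(\theta^*\CG)|_{\{x\}\times T_0}. \]
On the stalk at a geometric point $\tau$ of $T_0$, this map is obtained from the base change map
\[ \theta^*\CK|_{T_{(\tau)}}\to\big((X\times T)_{(x,\tau)}\to T_{(\tau)}\big)_*\,\theta^*\CG \]
by taking cohomology over the geometric generic fibre of $T_{(\tau)}$. So it is an isomorphism, by Proposition \ref{prop_org}.1.

If $\theta^*\CK$ is constant on $T^h_\circ$, then $\Psi(\theta^*\CK)$ is constant of rank $\mu$, because $T$ is smooth over $O$. For the converse, recall that the sections of an \'etale sheaf on a henselian pair are computed on the closed subscheme. So $H^0(T^h_\circ,\theta^*\CK)=H^0(T_0,\Psi(\theta^*\CK))$. The same formula for the constant sheaf shows that $T^h_\circ$ is connected. A local system of rank $\mu$ on it with $\mu$ independent sections is constant.
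\end{proof}

The restriction of $\CK$ to $\Spec E$ is a Galois representation of dimension $\mu$. We denote its largest logarithmic slope by $\sigma$.

\begin{proposition}\label{prop_slope}
1) We have $\sigma\leq1-1/\mu$.\\
2) If $\Phi_{f_b}(\CF)$ is tame for the generic value of $b$, over $\overline{\kappa}$, then $\sigma=0$.
\end{proposition}

\begin{proof}
1) Take $O=\kappa\{z\}$ and $T=\Spec O[a_0,a_1,\dots,a_m]$, and write $a=(a_1,\dots,a_m)$. Consider the two maps to $S$ given by
\[ \theta_0=(z,\ b),\qquad\theta_1=\big(z(1+za_0),\ b+za\big). \]
Both send $T_0$ to $\etab$. The map $\theta_0$ factors through $\Spec O$, so $\theta_0^*\CK$ is constant on $T^h_\circ$. The two pullbacks of $f_b/z$ differ by
\[ \frac{f_b+z\,a\cdot A}{z(1+za_0)}-\frac{f_b}{z}=\frac{a\cdot A-a_0f_b}{1+za_0}. \]
This function is regular near $X\times T_0$ and vanishes on $\{x\}\times T$. So $\theta_1^*\CG$ is the twist of $\theta_0^*\CG$ by a lisse sheaf which is trivial on $\{x\}\times T_0$. Their nearby cycles therefore have isomorphic restrictions to $\{x\}\times T_0$. Applying Lemma \ref{lem_compare} to $\theta_0$ and then to $\theta_1$, we find that $\theta_1^*\CK$ is constant on $T^h_\circ$.

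The substitution $\zeta_i=za_i$ gives a map $\Spec\CO(D_1)\to T^h_\circ$. Its composite with $\theta_1$ is the Taylor homomorphism of \S\ref{sec_AS}. By Theorem \ref{thm_AS}.1, the group $G_E^1$ acts trivially on $\CK$. Hence $\sigma<1$.

Let $\nu\leq\mu$ be the dimension of the summand of slope $\sigma$. By Theorem \ref{thm_AS}.2, $\sigma\nu$ is an integer. It is less than $\nu$, so $\sigma\leq1-1/\nu\leq1-1/\mu$.

2) The field $\Frac\overline{\kappa}\{z\}$ is purely inseparable over $E$. So the two fields have the same Galois group and the same wild inertia subgroup. By Lemma \ref{lem_K}.2 and base change, $\CK$ becomes $M_{f_b}(\CF)$ over the larger field. This is tame by Proposition \ref{prop_M}, since $F^{(0,\infty)}$ preserves Swan conductors.
\end{proof}

By Theorem \ref{thm_AS}.1, the slope $\sigma$ controls $\CK$ on polydiscs about the generic value of $b$. We now transfer this information to $b=0$.

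\begin{proposition}\label{prop_transfer}
Let $N$ be a positive integer with $1-d/N>\sigma$. Take $O=k\{u\}$, $T=\Spec O[a_1,\dots,a_m]$ and $\theta=(u^N,\ u^{N-d}a)$. Then $\theta^*\CK$ is constant on $T^h_\circ$.
\end{proposition}

\begin{proof}
Put $r'=1-d/N$ and choose a rational number $r$ with $\sigma<r<r'$. Let $R'$ be the normalisation of $R$ in the connected Galois \'etale cover of $\Spec R[1/z]$ defined by the monodromy group of $\CK$. It is finite over $R$. A pullback of $\CK$ is constant exactly when the pullback of this cover splits.

Since $R'[1/z]$ is ind-\'etale over $k[z,b]$, the substitution $b\mapsto b+\zeta$, with $\zeta=(\zeta_1,\dots,\zeta_m)$, extends uniquely to a ring homomorphism
\[ R'[1/z]\to R'[1/z][[\zeta]],\qquad\varphi\mapsto\sum_\alpha(\partial^{(\alpha)}\varphi)\,\zeta^\alpha \]
with constant term $\varphi$. The operators $\partial^{(\alpha)}$ preserve $R$.

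\medskip\noindent\underline{Claim}: for $\varphi\in R'$, the element $z^{r|\alpha|}\partial^{(\alpha)}\varphi$ is integral over $R'$.\medskip

By normality, it suffices to check this at each height one prime of $R'$ containing $z$. The valuation at such a prime is induced by an $R$-embedding $\iota:R'\to\overline{E}$. As $r>\sigma$, the cover splits over $D_r$ (Theorem \ref{thm_AS}.1). Take the section which equals $\iota$ at the centre, and restrict it to $\zeta_0=0$. By the uniqueness of formal lifts along \'etale maps, it sends $\varphi$ to $\sum_\alpha\iota(\partial^{(\alpha)}\varphi)\zeta^\alpha$. This series therefore converges on $|\zeta_i|\leq|z|^r$. For $\varphi\in R$ its Gauss norm is at most $1$. The same then holds for $\varphi\in R'$, which is integral over $R$. This proves the Claim.

Lift the map $R\to k\{z\}$, $b\mapsto0$, to a map $\epsilon:R'\to O_1$, where $O_1$ is the valuation ring of a finite extension of $\Frac k\{z\}$. We enlarge $O_1$ so that it contains $u=z^{1/N}$ and $z^r$. By the Claim,
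\[ \varphi\mapsto\sum_\alpha\epsilon(\partial^{(\alpha)}\varphi)\,z^{r|\alpha|}\,w^\alpha \]
is a homomorphism $R'\to\widehat{O}_1[[w_1,\dots,w_m]]$. It extends the map on $R$ given by $b\mapsto z^rw$. By Artin approximation, there is also such an extension with values in the henselisation $O_1\{w\}$ of $O_1[w]$ at the origin of the special fibre. So the cover splits over $O_1\{w\}[1/z]$.

Finally, $w=z^{r'-r}a$ vanishes on the special fibre of $T\otimes_OO_1$. It thus defines a map $T^h\otimes_OO_1\to\Spec O_1\{w\}$, through which $\theta$ factors.
\end{proof}

\section{Finite determinacy of vanishing cycles}\label{sec_det}
We return to a perfect field $k$ and to either kind of coefficients. The slope $\sigma$ is computed over $\overline{k}$, and for the reduction $\overline{\CF}$ in the $\ell$-adic case.

\begin{theorem}\label{thm_det}
Let $\CF$ be perverse, and $x$ an isolated characteristic point of $f\in\fm$. Let $N$ be an integer with $N(1-\sigma)>e+1$. If $g\equiv f$ modulo $\fm^N$, then $x$ is an isolated characteristic point of $g$, and $\Phi_g(\CF)\cong\Phi_f(\CF)$ as Galois representations.

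One may always take $N=(e+1)\mu+1$. If $\Phi_{f_b}(\CF)$ is tame for the generic value of $b$, one may take $N=e+2$.
\end{theorem}

\begin{proof}
The last two assertions follow from the first by Proposition \ref{prop_slope}. For $\ell$-adic coefficients, note that $\Phi_{f_b}(\overline{\CF})$ is tame when $\Phi_{f_b}(\CF)$ is.

Since $N\geq e+2$, Lemma \ref{lem_e}.2 shows that $x$ is an isolated characteristic point of $g$ with the same $\mu$. By Proposition \ref{prop_M}, both $M_f(\CF)$ and $M_g(\CF)$ lie in degree $0$ and have dimension $\mu$. As $F^{(0,\infty)}$ is fully faithful, it suffices to show that they are isomorphic.

Let $I$ be the set of multi-indices $\alpha$ with $|\alpha|=N$. Let $\PP$ be the projective completion of the affine space $\AAA^I$, with coordinates $v_\alpha$. Over $z\neq0$, the equations $v_\alpha=y^\alpha/z$ define a closed immersion $\iota$ of $X$ into $X\times\PP$, with image in $X\times\AAA^I$. For $\varphi\in\{f,g\}$ put
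\[ \CH_\varphi=\Psi\big(\iota_*(\CF\otimes\CL(\varphi/z))\big), \]
a sheaf with Galois action on $X\times\PP$. Nearby cycles commute with proper direct images, so
\begin{equation}\label{eq_proper}
M_\varphi(\CF)=R\Gamma(\{x\}\times\PP,\CH_\varphi).
\end{equation}
Let $o$ be the point $(x,0)$ of $X\times\AAA^I$.

\medskip\noindent\underline{Claim 1}: the restriction of $\CH_f$ to $X\times\AAA^I$ is supported at $o$. Its stalk there lies in degree $0$ and has dimension $\mu$.\medskip

We first deduce the theorem. Write $g-f=\sum_{\alpha\in I}c_\alpha y^\alpha$, with $c_\alpha$ regular on $X$. The sheaf $\CL((g-f)/z)$ is the pullback by $\iota$ of $\CL(\sum c_\alpha v_\alpha)$, which is lisse on $X\times\AAA^I$ and trivial at $o$. Hence
\[ \CH_g|_{X\times\AAA^I}\cong\CH_f|_{X\times\AAA^I}\otimes\CL\Big(\sum c_\alpha v_\alpha\Big), \]
compatibly with the Galois action. So Claim 1 also holds for $\CH_g$, and $(\CH_g)_o\cong(\CH_f)_o$ as Galois representations. For both values of $\varphi$, the point $o$ is open and closed in the support of $\CH_\varphi$. By \eqref{eq_proper}, $(\CH_\varphi)_o$ is a direct summand of $M_\varphi(\CF)$. Both have dimension $\mu$, so they are equal. Thus $M_g(\CF)\cong M_f(\CF)$.

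It remains to prove Claim 1. It does not involve the Galois action, so we may take $k$ algebraically closed. We may also take $\Lambda$ finite, by applying Nakayama's lemma to an integral model. Finally, we may extend the trait to $O=k\{u\}$, with $z=u^N$.

Put $\CF'=\CF\otimes\CL(f/u^N)$, on the generic fibre of $X\times\Spec O$. Let $i$ embed this generic fibre in that of $X\times\AAA^m\times\Spec O$, by the equations $w_j=A_j/u^d$. Put $\mathcal{Q}=\Psi(i_*\CF')$.

\medskip\noindent\underline{Claim 2}: $\mathcal{Q}$ is supported at $(x,0)\in X\times\AAA^m$. Its stalk there lies in degree $0$ and has dimension $\mu$.\medskip

On the closure of the image of $i$ we have $A_j=u^dw_j$. So $\mathcal{Q}$ is supported on $\{x\}\times\AAA^m$. Let $F$ be the Fourier transform in the variables $w$, with dual variables $a$. Then
\[ F(i_*\CF')=\CF\otimes\CL\Big(\frac{f}{u^N}+\frac{a\cdot A}{u^d}\Big)[m]=\theta^*\CG[m], \]
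where $\theta$ is the map of Proposition \ref{prop_transfer}. That proposition applies, because $N(1-\sigma)>d$.

The Fourier transform can be defined with either kind of direct image (\cite[2.4.1]{KL85}). It therefore commutes with both $*$-pullback and $*$-pushforward along maps of the base, and hence with $\Psi$. So $F(\mathcal{Q})=\Psi(\theta^*\CG)[m]$. By Proposition \ref{prop_transfer} and Lemma \ref{lem_compare}, the restriction of this sheaf to $\{x\}\times\AAA^m$ is $\Lambda^{\oplus\mu}[m]$. Fourier inversion gives Claim 2.

To pass to Claim 1, let $Y\subseteq X\times\AAA^n\times\Spec O$ be defined by $y_j=uy'_j$. Its generic fibre is that of $X\times\Spec O$, and its special fibre is $\{x\}\times\AAA^n$. The monomials in $y'$ of degrees $d$ and $N$ define finite maps
\[ X\times\AAA^m\times\Spec O\longleftarrow Y\longrightarrow X\times\AAA^I\times\Spec O, \]
which restrict to $i$ and $\iota$ on generic fibres. For each of them, the preimage of the point $(x,0)$ of the special fibre is the single point $y'=0$. Nearby cycles commute with finite direct images, and the stalk of a finite direct image is the sum of the stalks along the fibre. So Claims 1 and 2 are both equivalent to the same statement for the nearby cycles of $\CF'$ on $Y$.
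\end{proof}

\begin{remark}\label{rmk_sharp}
The order of the jet must grow at least linearly in $\mu$. Let $X=\AAA^1$, let $r\geq2$ be prime to $p$, and let $\CF$ be the extension by zero of $\CL(y^{-r})[1]$. Then $f=y$ is a transverse test function with $\mu=r+1$. For $g=y+y^r$, the equation $s=g(y)$ gives $y^{-r}\equiv s^{-r}+rs^{-1}$ modulo $k[[s]]$. So $\Phi_g(\CF)\not\cong\Phi_f(\CF)$, although $g\equiv f$ modulo $\fm^{\mu-1}$. We do not know whether a linear bound holds for all isolated characteristic points.
\end{remark}

\section{Depth, and microlocal stalks of character sheaves}\label{sec_cons}
In this section $k$ is algebraically closed. We prove the two parts of Theorem \ref{thm_cons}.

\begin{theorem}\label{thm_depth}
Let $\Lambda$ be finite, let $\CF,f,e,\mu$ be as in \S\ref{sec_points}, and put $N=(e+1)\mu+1$. Let $T$ be a smooth connected curve, and $\tilde f$ a function near $\{x\}\times T\subseteq X\times T$ whose slices $f_t$ are all congruent to $f$ modulo $\fm^N$. Then the vanishing cycles of $\CF$ for $(\tilde f,pr_T):X\times T\to\AAA^1\times T$ are locally constant on the part of the vanishing topos lying over $\{x\}\times T$ and over the complement of $\{0\}\times T$.
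\end{theorem}

For a transverse test function $N=2\mu+1$, which is Theorem \ref{thm_cons}.1. Passing to perverse cohomology sheaves, one finds that every complex has finite depth at every smooth point of its singular support.

\begin{proof}
Fix $t_0\in T(k)$. By Lemma \ref{lem_e}.3, near $(x,t_0)$ the map $(\tilde f,pr_T)$ is ULA for $\CF$ outside $\{x\}\times T$. Let $\Sigma$ be the strict henselisation of $\AAA^1\times T$ at $(0,t_0)$, and $D\subseteq\Sigma$ the divisor $s=0$. Let $\overline{t}$ be a geometric generic point of $T_{(t_0)}\cong D$. Put $\CH=\Cone(\CF_x\to K_{(x,t_0)})$. The stalks of this sheaf on $\Sigma$ are the vanishing cycles at $(x,t_0)$.

By Proposition \ref{prop_org}, the restriction of $\CH$ to $\Sigma-D$ is $L[1]$ for a local system $L$, which on the slice $t=t_0$ is $\Phi_{f_{t_0}}(\CF)$. For a generisation $t'\notin D$ of $\overline{t}$, the same proposition gives a triangle
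\begin{equation}\label{eq_tri}
\CH_{\overline{t}}\to\CH_{t'}\to\Cone\big(\CF_x\to(K_{(x,\overline{t})})_{t'}\big)\to.
\end{equation}
Its last term is the stalk of the vanishing cycles at $(x,\overline{t})$. So it suffices to show that $\CH_{\overline{t}}=0$.

On the slice $t=\overline{t}$, the last term of \eqref{eq_tri} is $\Phi_{f_{\overline{t}}}(\CF)[1]$, and inertia acts trivially on the first term. So the Swan conductor of $L$ on this slice is that of $\Phi_{f_{\overline{t}}}(\CF)$. Apply Theorem \ref{thm_det} over $k$ and over an algebraic closure of $k(T)$. It shows that the Swan conductors of $L$ on the slices $t=t_0$ and $t=\overline{t}$ both equal that of $\Phi_f(\CF)$. By the theorem of Deligne and Laumon (\cite[2.1.1]{Lau81}), the extension by zero $j_!L$ is locally acyclic over $T$. That is, $R\Gamma(\Sigma_{\overline{t}},j_!L)=0$, where $\Sigma_{\overline{t}}=\Sigma\times_{T_{(t_0)}}\overline{t}$.

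The sheaf $\CF$ on $X\times T$ is also locally acyclic over $T$. So $R\Gamma(\Sigma_{\overline{t}},K_{(x,t_0)})=\CF_x$, and $R\Gamma(\Sigma_{\overline{t}},\CH)=0$. The triangle $j_!L[1]\to\CH\to\CH|_D\to$ now gives $\CH_{\overline{t}}=0$.
\end{proof}

Recall that a character sheaf on the Lie algebra $\g$ of a connected reductive group $G$ is an irreducible equivariant $\ell$-adic perverse sheaf whose Fourier transform is supported on the closure of one orbit.

\begin{theorem}\label{thm_char}
For each root datum there is an integer $p_0$ with the following property. Let $p>p_0$, let $G$ have this root datum, and let $\CF$ be a character sheaf on $\g$. Let $g$ be a transverse test function at a smooth point $\omega$ of $SS(\CF)$. Then $\Phi_g(\CF)$ is tame, its dimension is the multiplicity of $CC(\CF)$ at $\omega$, and its isomorphism class depends only on the $2$-jet of $g$.
\end{theorem}

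\begin{proof}
By \cite[Theorem 1.3]{Zho24}, $\CF$ is a constituent of the parabolic induction of a cuspidal sheaf, from a parabolic $P$ with Levi factor $L$. This cuspidal sheaf is the external product of an Artin--Schreier sheaf on the centre $Z(\fl)$ with the middle extension of an equivariant local system on a nilpotent orbit $\mathsf{O}=L/L_v$.

Over $\overline{\QQ}$ there are finitely many pairs $(P,\mathsf{O})$ up to conjugacy. For each, choose a smooth $L$-variety $Y_{\mathsf{O}}$ with an equivariant proper map to $\overline{\mathsf{O}}$ which restricts over $\mathsf{O}$ to the cover $L/L_v^\circ\to\mathsf{O}$. These data spread out over a localised ring of integers. For large $p$ their reductions are data of the same kind, and account for all the nilpotent orbits. So $\CF$ is a constituent of $\rho_*\mathcal{E}$, where $\mathcal{E}$ is a lisse sheaf and
\[ \rho:G\times^P\big(\fp\times_\fl(Z(\fl)\times Y_{\mathsf{O}})\big)\to\g \]
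is the reduction of one of finitely many proper maps with smooth source.

Let $f$ be a polynomial of degree at most $2$ on $\g$, over any algebraically closed extension of $k$. By Lemma \ref{lem_spread} below, for large $p$ the nearby cycles of the constant sheaf for $f\circ\rho$ are tame. The same then holds for $\mathcal{E}$, which is lisse, and for $\rho_*\mathcal{E}$, since $\rho$ is proper. The non-invariant part of the vanishing cycles under wild inertia is a perverse t-exact functor. So it vanishes on the constituent $\CF$ as well.

Now let $f$ be the Taylor polynomial of $g$ of degree $2$, in linear coordinates centred at the base point of $\omega$. It is a transverse test function, so $e=1$ and every $f_b$ has degree at most $2$. Thus $\Phi_f(\CF)$ and the generic $\Phi_{f_b}(\CF)$ are tame. Theorem \ref{thm_det}, with $N=3$, gives $\Phi_g(\CF)\cong\Phi_f(\CF)$. For a tame representation, the dimension is the total dimension.
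\end{proof}

The proof relied on the following standard spreading-out statement.

\begin{lemma}\label{lem_spread}
Let $B$ be a ring of integers with finitely many primes inverted, $Y$ a smooth $B$-scheme of finite type, and $\rho:Y\to\AAA^n_B$ a morphism. For large $p$ the following holds. For every algebraically closed field $k'$ over $B$ of characteristic $p$, and every polynomial $f$ over $k'$ of degree at most $2$, the nearby cycles of the constant sheaf for $f\circ\rho$ at $0$ are tame.
\end{lemma}

\begin{proof}
We use noetherian induction on the $B$-scheme of such polynomials. Let $W$ be an integral closed subscheme of it. If $W$ does not dominate $\Spec B$, we exclude its characteristic. Otherwise, choose a log resolution of the zero locus of $f\circ\rho$ over the generic point of $W$, which is an isomorphism outside that locus. Components on which $f\circ\rho$ vanishes identically contribute no nearby cycles and are discarded. Over a dense open subset of $W$, the resolution spreads out and the zero locus becomes a relative normal crossings divisor with invertible multiplicities. At the points of this open subset, the nearby cycles are proper direct images of those of a log smooth family, which are tame by \cite{Nak98}.
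\end{proof}

\end{document}
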